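\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\cdh}{{\rm cdh}}
\newcommand{\gp}{{\rm gp}}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
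\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}
\title[Negative $K$-theory of monoid algebras and graded rings]
{Negative $K$-theory of arbitrary commutative monoid algebras and of graded rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $K_i(X[M])=0$ for $i<-d$ whenever $X$ is a Noetherian scheme of dimension $d$ and $M$ is a commutative monoid, with no further hypothesis on either. This answers a question of Krishna and Sarwar. We also describe $K_{-d}(X[M])$. If $M$ is finitely generated, cancellative and torsion-free, then $K_{-d}(X)\to K_{-d}(X[M])$ is an isomorphism exactly when $M$ is semi-normal or $H^d_{\cdh}(X,\sO)=0$. The method applies to non-commutative submonoids of torsion-free Farrell--Jones groups as well. It also shows that, for an affine variety with a torus action, the dimension in Weibel's bound can be replaced by the complexity of the action.
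\end{abstract}

\maketitle

\section*{Introduction}
Adjoining variables to a Noetherian ring raises its dimension, but it does not enlarge the range in which negative $K$-groups can occur. One would like to know whether the same is true when a monoid is adjoined. The difficulty is that a monoid algebra is in general singular over its ring of coefficients. Without cancellation it can also be reducible and non-reduced.

For regular coefficient rings and cancellative torsion-free monoids, the vanishing of negative $K$-theory goes back to Gubeladze's solution of Anderson's conjecture (see \cite{Gub}, \cite{Swan} and \cite[Chapter~8]{BG}). Singular coefficient rings were taken up by Krishna and Sarwar \cite{KS}, who resolve the singularities of the base. In this paper we leave the base untouched and use the grading of the monoid algebra to reduce its rank to one. This works for all Noetherian schemes and all commutative monoids.

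\subsection{Weibel's conjecture for all commutative monoids}
Let $X$ be a Noetherian scheme of finite dimension $d$. Weibel's conjecture \cite{W80} says that $K_i(X)=0$ for $i<-d$ and that $X$ is $K_i$-regular for $i\le -d$. It was proved for varieties in characteristic zero in \cite{CHSW}, and in general by Kerz, Strunk and Tamme \cite[Theorem~B]{KST}.

The main theorem of Krishna and Sarwar \cite[Theorem~0.1]{KS} concerns a quasi-excellent $\Q$-algebra $R$ of dimension $d$ and a finitely generated, partially cancellative, torsion-free commutative monoid $M$. It gives $K_i(R)\cong K_i(R[M])$ for $i\le -d$, provided that $d\ge1$ or that $M$ is cancellative and semi-normal. In characteristic $p$ they obtain this after inverting $p$, or where resolution of singularities is available. They ask in \cite[Question~0.9]{KS} whether $K_i(X[M])=0$ for $i<-d$ for every separated Noetherian $X$ and every finitely generated cancellative $M$. Here $X[M]=X\times\Spec\Z[M]$.

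For a general monoid, idempotents and torsion contribute to $K_{-d}$. Given an idempotent $e$ of a commutative monoid $M$, let $G_e$ be the group of units of the monoid $eM$ and let $T_e$ be its torsion subgroup. The non-unital inclusions $\Z[T_e]\subset\Z[M]$ induce a map
\[
\theta_i:\bigoplus_{e=e^2\in M}K_i(X[T_e])\longrightarrow K_i(X[M]).
\]
If $M$ is cancellative and torsion-free, this is the usual map $K_i(X)\to K_i(X[M])$. We call a monoid \emph{semi-normal} if for all commuting elements $a,b$ with $a^3=b^2$ there is exactly one element $c$ with $c^2=a$ and $c^3=b$. For a submonoid $M$ of a group, this is the familiar condition that $g^2,g^3\in M$ implies $g\in M$.

\begin{thm}\label{thm:A}
Let $X$ be a Noetherian scheme of finite dimension $d$ and $M$ any commutative monoid. Then $K_i(X[M])=0$ for all $i<-d$, and $\theta_{-d}$ is injective. Moreover, $\theta_{-d}$ is an isomorphism in each of the following cases.
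\begin{enumerate}
\item $H^d_{\cdh}(X,\sO)=0$. This holds if $H^d(X,\sO_X)=0$, and hence if $X$ is affine and $d\ge 1$.
\item $M$ is semi-normal.
\end{enumerate}
\end{thm}

In particular, the question of Krishna and Sarwar has a positive answer, and neither cancellation nor finite generation is needed. They showed in \cite[Theorem~0.4]{KS} that $\theta_{-1}$ is not surjective for the monoid $\la t^2,t^3\ra$ over a smooth projective curve of positive genus in characteristic zero. Our second result identifies the obstruction. Its first part extends the formula $K_{-d}(X)\cong H^d_{\cdh}(X,\Z)$ of \cite[Corollary~D]{KST}.

\begin{thm}\label{thm:B}
Let $X$ and $M$ be as in Theorem~\ref{thm:A}.
\begin{enumerate}
\item There is a natural isomorphism $K_{-d}(X[M])\cong H^d_{\cdh}(X,\sK_{0,M})$, where $\sK_{0,M}$ is the cdh sheaf associated to $Y\mapsto K_0(Y[M])$.
\item Let $M$ be finitely generated, cancellative and torsion-free. Then the map $K_{-d}(X)\to K_{-d}(X[M])$ is an isomorphism if and only if $M$ is semi-normal or $H^d_{\cdh}(X,\sO)=0$. For $M=\la t^2,t^3\ra$, its cokernel is $H^d_{\cdh}(X,\sO)$.
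\end{enumerate}
\end{thm}

Thus condition (1) of Theorem~\ref{thm:A} is necessary and sufficient for $\theta_{-d}$ to be an isomorphism for all $M$.

\subsection{Non-commutative monoids and graded rings}
By a \emph{Farrell--Jones group} we mean a group satisfying the $K$-theoretic Farrell--Jones conjecture with coefficients in additive categories (see \S\ref{sec:FJ}). All abelian groups have this property. So do all virtually solvable, hyperbolic and braid groups, and their subgroups (see \cite{BFL} and the survey \cite{Luck}).

\begin{thm}\label{thm:C}
Let $M$ be a submonoid of a torsion-free Farrell--Jones group and $I\subsetneq M$ a two-sided ideal, possibly empty. Let $R$ be a commutative Noetherian ring of finite dimension $d$. Then $K_i(R[M]/R[I])=0$ for $i<-d$. If $d\ge1$ or $M$ is semi-normal, then $K_{-d}(R)\to K_{-d}(R[M]/R[I])$ is an isomorphism.
\end{thm}

For the groups $\Z^r$, this gives \cite[Theorem~0.1]{KS} over every Noetherian ring of finite dimension. The vanishing assertion is a case of a statement about graded rings. If $A$ is graded by a group $G$ and $E\subset G$ is a subset, we write $A_E=\bigoplus_{g\in E}A_g$.

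\begin{thm}\label{thm:D}
Let $A$ be a ring graded by a torsion-free Farrell--Jones group $G$, and let $d\ge0$. Assume that for every cyclic subgroup $C\subset G$, including the trivial one, $A_C$ is commutative and Noetherian of dimension at most $d+{\rm rk}(C)$. Then $K_i(A)=0$ for $i<-d$.
\end{thm}

The \emph{complexity} of a torus action on an integral variety is the transcendence degree of the field of invariant rational functions.

\begin{cor}\label{cor:E}
Let $Y$ be an integral affine variety over a field, with an action of a split torus of complexity $c$. Then $K_i(Y)=0$ for $i<-c$.
\end{cor}

For the trivial action this is Weibel's bound, and for $c=0$ it is Gubeladze's vanishing theorem. Affineness is needed: the projective nodal cubic has an action of complexity zero and non-zero $K_{-1}$.

We do not know how far the hypothesis on $M$ in Theorem~\ref{thm:C} can be relaxed, and we leave the following open. For groups and $R=\Z$, it is Hsiang's conjecture.

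\begin{ques}
Is $K_i(R[M])=0$ for $i<-\dim(R)$ for every monoid $M$ and every commutative Noetherian ring $R$?
\end{ques}

\subsection{Outline of the proofs}
A $G$-graded ring is Morita equivalent to the crossed product of its category of graded free modules with $G$. This is a form of Cohen--Montgomery duality \cite{CoM}, and it makes the Farrell--Jones conjecture applicable. In \S\ref{sec:red}, we combine it with a filtration by idempotents. The outcome is that the low-degree $K$-theory of $A$ is controlled by certain quotients of the rings $A_C$ with $C$ cyclic. The use of the Farrell--Jones conjecture for $\Z^r$ to pass from several variables to one goes back to Davis's work on the iterated Nil groups of Bass \cite{Davis}.

In \S\ref{sec:mon}, we treat semigroups of rank one by hand and deduce Theorem~\ref{thm:C}. We then reach all commutative monoids through their archimedean components. The only input about the base is Weibel's conjecture for the schemes $X[T]$ with $T$ a finite abelian group. In \S\ref{sec:cdh}, we apply these results over valuation rings and use a comparison theorem of Elmanto and Morrow \cite{EM} to complete Theorems~\ref{thm:A} and~\ref{thm:B}. Theorem~\ref{thm:D} is proved in \S\ref{sec:gr}.

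\section{Preliminaries and reduction to cyclic subgroups}\label{sec:red}
The aim of this section is Proposition~\ref{prop:red}, on which all our results rest. Monoids are written multiplicatively. Rings are associative and, unless we say otherwise, unital. Schemes are quasi-compact and quasi-separated, and $K$ denotes non-connective $K$-theory.

\subsection{$K$-theory with coefficients in a scheme}
Let $X$ be a scheme. For a ring, a dg ring or a small $\Z$-linear category $A$, we put
\[
K^X(A)=K(\Perf(X)\otimes_\Z\Perf(A)).
\]
This spectrum satisfies Zariski descent in $X$. As a functor of $\Perf(A)$, it is a localizing invariant and commutes with filtered colimits (see \cite{TT}, \cite{BGT}). For $X=\Spec R$ it equals $K(R\otimes^L_\Z A)$. For a commutative monoid $M$ we have $K^X(\Z[M])=K(X[M])$. If $I$ is a non-unital ring, we put $K^X(I)=\fib(K^X(\Z\oplus I)\to K^X(\Z))$. This agrees with the previous definition if $I$ has a unit.

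\begin{defn}
A pair $(X,n)$, with $n\le 0$ an integer, is \emph{admissible} if $X$ is affine or $\dim(X)\le -n$. It is a \emph{Weibel pair} if in addition $K_i(X)=0$ for $i<n$ and $NK_i(X)=0$ for $i\le n$. Once $X$ is fixed, we call a map $A\to B$ \emph{$n$-connected} if the cofiber of $K^X(A)\to K^X(B)$ has $\pi_i=0$ for all $i\le n$.
\end{defn}

Equivalently, $K^X_i(A)\to K^X_i(B)$ is bijective for $i<n$ and surjective for $i=n$. The condition on the cofiber is stable under extensions and homotopy colimits. By \cite[Theorem~B]{KST}, $(X,-d)$ is a Weibel pair if $X$ is Noetherian of dimension at most $d$.

\begin{lem}\label{lem:basic}
Let $(X,n)$ be admissible.
\begin{enumerate}
\item For a connective dg ring $A$, the map $A\to\pi_0A$ induces isomorphisms on $K^X_i$ for $i\le n$. So does a surjection of commutative, possibly non-unital, rings whose kernel consists of nilpotent elements.
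\item An extension $0\to I\to B\to D\to0$ of commutative non-unital rings with torsion-free additive groups gives a natural exact sequence
\[
K^X_{n+1}(D)\xrightarrow{\partial}K^X_n(I)\to K^X_n(B)\to K^X_n(D)\to K^X_{n-1}(I)\to\cdots.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $E(X)$ be the fiber of the map of spectra induced by one of the maps in (1), or the fiber of $K^X(I)\to\fib(K^X(B)\to K^X(D))$. It is enough to show that $\pi_iE(X)=0$ for $i\le n$.

If $X$ is affine, then $\pi_iE(X)=0$ for all $i\le 0$ by the following standard facts. For $i\le1$, the group $K_i$ of a connective ring depends only on $\pi_0$ (see \cite[Theorem~9.53]{BGT} for $i\le0$). A surjection with nil kernel induces a bijection on $K_i$ for $i\le0$ and a surjection on $K_1$. The same is true of the excision map between relative $K$-groups (see \cite{Bass} and \cite[Chapter~III]{Kbook}).

In general, $E$ is a Zariski sheaf on $X$ whose homotopy sheaves vanish in degrees $\le0$. The descent spectral sequence then gives $\pi_iE(X)=0$ for $i\le-\dim(X)$. For non-Noetherian $X$, this uses \cite[Theorem~3.12]{CM}.
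\end{proof}

\subsection{Filtration by idempotents}
We fix an admissible pair $(X,n)$ for the rest of this section.

\begin{lem}\label{lem:idem}
Let $\phi:\Lambda\to\Lambda'$ be a ring homomorphism, $e\in\Lambda$ an idempotent and $e'=\phi(e)$. If $e\Lambda e\to e'\Lambda'e'$ and $\Lambda/\Lambda e\Lambda\to\Lambda'/\Lambda'e'\Lambda'$ are $n$-connected, then so is $\phi$.
\end{lem}
\begin{proof}
The thick subcategory of $\Perf(\Lambda)$ generated by $e\Lambda$ is $\Perf(e\Lambda e)$. The idempotent completion of the Verdier quotient is $\Perf(Q)$, where $Q$ is the endomorphism dg ring of the image of $\Lambda$. As a complex, $Q$ is the cone of the multiplication $\Lambda e\otimes^L_{e\Lambda e}e\Lambda\to\Lambda$ (see, for instance, \cite{BCL}). So $Q$ is connective and $\pi_0Q=\Lambda/\Lambda e\Lambda$. We get a fiber sequence
\[
K^X(e\Lambda e)\to K^X(\Lambda)\to K^X(Q),
\]
which maps to the corresponding sequence for $(\Lambda',e')$. The map $Q\to Q'$ is $n$-connected by the hypothesis and Lemma~\ref{lem:basic}(1). The lemma follows on taking cofibers.
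\end{proof}

Let $A$ be a ring graded by a group $G$. For a left $G$-set $Y$, let $A\la Y\ra$ be the $\Z$-linear category with set of objects $Y$ and
\[
\Hom(y,y')=\bigoplus_{gy=y'}A_g,
\]
where composition is the multiplication of $A$. It is functorial in $Y$ and $A$, and $A\la G/G\ra=A$. For a subgroup $C\subset G$ and a finite subset $\Sigma\subset G\setminus C$, we put
\begin{equation}\label{eqn:quot}
A_{C,\Sigma}=A_C\Big/\sum_{g\in\Sigma}A_{Cg^{-1}}A_{gC}.
\end{equation}
The denominator is a homogeneous two-sided ideal of $A_C$.

\begin{lem}\label{lem:orbit}
Let $A\to B$ be a map of $G$-graded rings and $Y$ a transitive $G$-set. Assume that $A_{C,\Sigma}\to B_{C,\Sigma}$ is $n$-connected for every stabilizer $C$ of a point of $Y$ and every finite $\Sigma\subset G\setminus C$. Then $A\la Y\ra\to B\la Y\ra$ is $n$-connected.
\end{lem}
\begin{proof}
By passing to a filtered colimit, we may replace both categories by their full subcategories on finitely many distinct objects $y_1,\dots,y_r$. The first of these is Morita equivalent to the ring $\Lambda_1=\bigoplus_{i,j}\Hom(y_i,y_j)$, in which the identity maps give orthogonal idempotents $e_1,\dots,e_r$ with sum $1$. Put $\Lambda_{j+1}=\Lambda_j/\Lambda_je_j\Lambda_j$, so that $\Lambda_{r+1}=0$.

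Fix $j$, let $C$ be the stabilizer of $y_j$, and write $y_i=g_iy_j$ for $i<j$. Then $g_i\notin C$, $\Hom(y_j,y_i)=A_{g_iC}$ and $\Hom(y_i,y_j)=A_{Cg_i^{-1}}$. Hence
\[
e_j\Lambda_je_j=A_{C,\{g_1,\dots,g_{j-1}\}}.
\]
The same holds for the rings $\Lambda'_j$ built from $B$. Lemma~\ref{lem:idem} and descending induction on $j$ show that every $\Lambda_j\to\Lambda'_j$ is $n$-connected.
\end{proof}

\subsection{Reduction to cyclic subgroups}\label{sec:FJ}
Let $\sA$ be a small additive category with a right $G$-action $g\mapsto g^*$. For a left $G$-set $Y$, Bartels and Reich \cite{BR} define a category $\sA*_GY$. It is the additive hull of the category with objects $(P,y)\in\sA\times Y$ and
\[
\Hom((P,y),(P',y'))=\bigoplus_{gy=y'}\Hom_\sA(P,g^*P'),
\]
with composition $(\psi,h)\circ(\phi,g)=(g^*\psi\circ\phi,hg)$. We call $G$ a Farrell--Jones group if for every such $\sA$ the assembly map
\begin{equation}\label{eqn:FJ}
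\hocolim_{G/C}K(\sA*_GG/C)\to K(\sA*_GG/G)
\end{equation}
is an equivalence. The homotopy colimit is taken over the category of orbits $G/C$ with $C$ virtually cyclic (see \cite{DL}). Finitely generated abelian groups are Farrell--Jones groups by \cite{BFL}, and the property passes to directed unions (see \cite{Luck}). If $G$ is torsion-free, its virtually cyclic subgroups are trivial or infinite cyclic.

\begin{prop}\label{prop:red}
Let $G$ be a torsion-free Farrell--Jones group and $A\to B$ a map of $G$-graded rings. Assume that $X=\Spec\Z$, or that $A$ and $B$ have torsion-free additive groups. If $A_{C,\Sigma}\to B_{C,\Sigma}$ is $n$-connected for all cyclic subgroups $C\subset G$ and all finite $\Sigma\subset G\setminus C$, then $A\to B$ is $n$-connected.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:orbit}, it suffices to show that
\begin{equation}\label{eqn:ass}
\hocolim_{G/C}K^X(A\la G/C\ra)\to K^X(A)
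\end{equation}
is an equivalence, and likewise for $B$.

Suppose first that $X=\Spec\Z$. Let $\sA$ be the additive hull of $A\la G\ra$. In $A\la G\ra$ we have $\Hom(x,x')=A_{x'x^{-1}}$. So $G$ acts on $\sA$ from the right, by $g^*x=xg$ on objects and by the identity on morphisms. In $\sA*_GY$, the substitution $h=x'gx^{-1}$ gives
\[
\Hom((x,y),(x',y'))=\bigoplus_{gy=y'}A_{x'gx^{-1}}=\bigoplus_{hxy=x'y'}A_h.
\]
Hence $(x,y)\mapsto xy$ defines an equivalence, natural in $Y$, from $\sA*_GY$ to the additive hull of $A\la Y\ra$. This identifies \eqref{eqn:ass} with \eqref{eqn:FJ}.

Now let the additive group of $A$ be torsion-free. For $X=\Spec R$, we apply the case just treated to the graded ring $R\otimes A=R\otimes^LA$. Both sides of \eqref{eqn:ass} satisfy Mayer--Vietoris for a cover of $X$ by two quasi-compact open subsets, because homotopy colimits of spectra preserve Cartesian squares. The general case follows from the affine one by the usual induction.
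\end{proof}

\section{Weibel's conjecture for monoids}\label{sec:mon}
In this section we prove Theorem~\ref{thm:C} and those parts of Theorem~\ref{thm:A} which do not mention the cdh topology. We work with an arbitrary Weibel pair $(X,n)$, since valuation rings will be needed in \S\ref{sec:cdh}.

\subsection{Semigroups of rank one}
In degree $n$, everything will depend on the group
\[
\nu(X,n)=K^X_n(t^2\Z[t])\cong{\rm Coker}\big(K_n(X)\to K_n(X[\la t^2,t^3\ra])\big).
\]
We write $\Z\epsilon$ for the non-unital ring $t\Z[t]/t^2\Z[t]$.

\begin{lem}\label{lem:nu}
For a Weibel pair $(X,n)$, the group $\nu(X,n)$ vanishes if $X$ is affine and $n\le-1$. It also vanishes if $\dim(X)\le-n$ and $H^{-n}(X,\sO_X)=0$.
\end{lem}
\begin{proof}
Since $K^X_n(t\Z[t])=NK_n(X)=0$, Lemma~\ref{lem:basic}(2) shows that $\nu(X,n)$ is a quotient of $K^X_{n+1}(\Z\epsilon)$. In the first case, $(X,n+1)$ is admissible and this group is zero by Lemma~\ref{lem:basic}(1). In the second case, we use that the homotopy sheaves of $U\mapsto K^U(\Z\epsilon)$ vanish in degrees $\le 0$ and that the one in degree $1$ is $1+\epsilon\sO_X\cong\sO_X$. The descent spectral sequence gives $K^X_{n+1}(\Z\epsilon)\cong H^{-n}(X,\sO_X)$.
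\end{proof}

We call a subsemigroup $S$ of a group $H$ \emph{semi-normal in $H$} if $h^2,h^3\in S$ implies $h\in S$ for $h\in H$.

\begin{lem}\label{lem:ray}
Let $H$ be an abelian group, $\deg:H\to\Z$ a homomorphism with torsion kernel, and $S\subset H$ a subsemigroup whose elements have positive degree. Assume that $(X[T],n)$ is a Weibel pair for every finite subgroup $T\subset H$. Then $K^X_i(\Z[S])=0$ for $i<n$. The same holds for $i=n$ if $\nu(X,n)=0$ or $S$ is semi-normal in $H$.
\end{lem}
\begin{proof}
We may assume that $S$ is non-empty and generates $H$, and that $\deg$ is onto. Then $H=T\times\Z$ with $T$ a torsion group. Let $H_+=T\times\Z_{>0}$. If $T$ is finite, the split extension $\Z[H_+]\to\Z[T][t]\to\Z[T]$ gives $K^X_i(\Z[H_+])\cong NK_i(X[T])$ for $i\le n$. Passing to a colimit, we get for any $T$ that
\begin{equation}\label{eqn:Hplus}
K^X_i(\Z[H_+])=0\quad\text{for }i\le n.
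\end{equation}

Suppose that $S$ is finitely generated. We claim that $H_+\setminus S$ is finite. Choose $s\in S$. The group $H/s^{\Z}$ is finite and is generated by the image of $S$. This image is a subsemigroup, so it is the whole group. Each coset of $s^\Z$ therefore contains some $u\in S$. The elements $us^k\in S$ with $k\ge0$ account for all but finitely many elements of positive degree in this coset. This proves the claim.

Put $S_0=S$, and let $S_{j+1}=S_j\cup\{a\}$, where $a$ has maximal degree in $H_+\setminus S_j$. All elements of $aS_{j+1}$ have larger degree than $a$, so they lie in $S_j$. Hence $S_{j+1}$ is a semigroup with $S_j$ as an ideal, and $t\mapsto a$ defines a map of extensions
\[
\begin{array}{ccccccccc}
0&\to&t^2\Z[t]&\to&t\Z[t]&\to&\Z\epsilon&\to&0\\
&&\downarrow&&\downarrow&&\|&&\\
0&\to&\Z[S_j]&\to&\Z[S_{j+1}]&\to&\Z\epsilon&\to&0.
\end{array}
\]
By Lemma~\ref{lem:basic}, the map $K^X_i(\Z[S_j])\to K^X_i(\Z[S_{j+1}])$ is injective for $i<n$. For $i=n$, its kernel is the image of $\partial$, and $\partial$ factors through $\nu(X,n)$ by the diagram. Since $S_j=H_+$ after finitely many steps, \eqref{eqn:Hplus} gives the vanishing for $i<n$, and also for $i=n$ if $\nu(X,n)=0$. These two assertions pass to arbitrary $S$ by a filtered colimit.

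Finally, let $S$ be semi-normal in $H$ and let $h\in H_+$. Then $h$ lies in the group generated by a finitely generated subsemigroup of $S$. By the claim, $h^k\in S$ for all large $k$. Semi-normality and descending induction on $k$ give $h\in S$. So $S=H_+$, and \eqref{eqn:Hplus} applies.
\end{proof}

\subsection{Submonoids of groups}

\begin{prop}\label{prop:sub}
Let $(X,n)$ be a Weibel pair, $M$ a submonoid of a torsion-free Farrell--Jones group $G$, and $I\subsetneq M$ a two-sided ideal. Put $A=\Z[M]/\Z[I]$. Then $K^X_i(A)=0$ for $i<n$. If $\nu(X,n)=0$ or $M$ is semi-normal, then $K_n(X)\to K^X_n(A)$ is an isomorphism.
\end{prop}
\begin{proof}
Let $m=n$ if $\nu(X,n)=0$ or $M$ is semi-normal, and $m=n-1$ otherwise. Since $M$ lies in a group, its non-units form an ideal, and this ideal contains $I$. Sending units to $1$ and non-units to $0$ gives a retraction of $\Z\to A$. It therefore suffices to show that $\Z\to A$ is $m$-connected.

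We apply Proposition~\ref{prop:red}, with $\Z$ concentrated in degree $1\in G$. For a cyclic subgroup $C$, we have $\Z_{C,\Sigma}=\Z$. The ideal in \eqref{eqn:quot} is spanned by monomials, so $A_{C,\Sigma}=\Z[N]/\Z[J]$, where $N=M\cap C$ and $J$ is an ideal of $N$. We check that $\Z\to\Z[N]/\Z[J]$ is $m$-connected.

If $J=N$, the target is zero and we use that $K_i(X)=0$ for $i<n$. If $J\ne N$ and $N$ is a group, then $J=\emptyset$ and the target is $\Z$ or $\Z[t^{\pm1}]$. In the latter case, the fundamental theorem gives
\[
K^X_i(\Z[t^{\pm1}])\cong K_i(X)\oplus K_{i-1}(X)\oplus NK_i(X)^{\oplus2}=K_i(X)\quad\text{for }i\le n.
\]

There remains the case where $J\neq N$ and $N$ is not a group. Then $N=\{1\}\sqcup S$, where $S$ is contained in $\Z_{>0}$ under a suitable isomorphism $C\cong\Z$, and $J\subset S$. Any two elements of $S$ have a common power. So if $J\ne\emptyset$, every element of $S$ is nilpotent modulo $\Z[J]$, and Lemma~\ref{lem:basic}(1) applies. If $J=\emptyset$, we apply Lemma~\ref{lem:ray} with $H=C$, noting that $S$ is semi-normal in $C$ when $M$ is semi-normal.
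\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:C}}]
Apply Proposition~\ref{prop:sub} and Lemma~\ref{lem:nu} to the Weibel pair $(\Spec R,-d)$.
\end{proof}

\subsection{From cancellative to arbitrary commutative monoids}
In this subsection, $M$ is any commutative monoid, and we assume that
\begin{equation}\label{eqn:W}
(X[T],n)\text{ is a Weibel pair for every finite abelian group }T.
\end{equation}

We recall the archimedean decomposition of Tamura--Kimura and Hewitt--Zuckerman (see \cite[\S4.3]{CP}). Write $a\sim b$ if each of $a,b$ divides a positive power of the other. This is a congruence on $M$, and every element of $\Gamma=M/{\sim}$ is idempotent. The equivalence classes are subsemigroups of $M$, called its \emph{archimedean components}.

Let $S$ be a component, and suppose that $ac=bc$ with $a,b,c\in S$. Choose $k$ such that $c$ divides $a^k$ and $b^k$. Then $(a-b)a^k=(a-b)b^k=0$ in $\Z[M]$. So $a-b$ annihilates every monomial in $a,b$ of degree at least $2k-1$. It follows that
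\begin{equation}\label{eqn:nil}
(a-b)^{2k}=0\qquad\text{and}\qquad a^l=b^l\ \text{ for all }l\ge2k.
\end{equation}

\begin{lem}\label{lem:comp1}
If a component $S$ contains an idempotent $e$, then $T_e\subset S$ and $K_i(X[T_e])\to K^X_i(\Z[S])$ is an isomorphism for $i\le n$. Both groups vanish for $i<n$.
\end{lem}
\begin{proof}
Every element of $S$ divides $e$, so $eS\subset G_e$. Every element of $G_e$ divides $e$ and is divisible by $e$, so $G_e\subset S$. Multiplication by $e$ is thus a retraction $\Z[S]\to\Z[G_e]$. Its kernel is spanned by the elements $a-ea$ with $a\in S$, which are nilpotent by \eqref{eqn:nil}. By Lemma~\ref{lem:basic}(1), we may replace $S$ by $G_e$. By a filtered colimit, we may then replace $G_e$ by a group $T\times\Z^r$ with $T$ finite. Now apply Proposition~\ref{prop:sub} to the Weibel pair $(X[T],n)$ and the monoid $\Z^r$.
\end{proof}

\begin{lem}\label{lem:comp2}
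If a component $S$ contains no idempotent, then $K^X_i(\Z[S])=0$ for $i<n$. The same holds for $i=n$ if $\nu(X,n)=0$ or $M$ is semi-normal.
\end{lem}
\begin{proof}
Let $H$ be the group completion of $S$, and let $\ov S$ be the image of $S$ in $H$. Two elements $a,b\in S$ have the same image exactly when $ac=bc$ for some $c\in S$. By \eqref{eqn:nil} and Lemma~\ref{lem:basic}(1), it suffices to prove the lemma for $\Z[\ov S]$.

We need two properties of $\ov S$. First, it contains no element of finite order. Otherwise $a^{l+1}c=ac$ for some $a,c\in S$ and $l\ge1$. Since $c$ divides a power of $a$, two powers of $a$ with different exponents coincide. Some power of $a$ is then idempotent, contrary to our assumption.

Second, if $M$ is semi-normal, then $\ov S$ is semi-normal in $H$. Indeed, if $a,b\in S$ have the same image, then $a^l=b^l$ for large $l$ by \eqref{eqn:nil}. The uniqueness in the definition of semi-normality and descending induction on $l$ give $a=b$. So $S=\ov S$. If now $h\in H$ and $h^2,h^3\in S$, there is $c\in M$ with $c^2=h^2$ and $c^3=h^3$. Then $c\sim c^2$ lies in $S$, and $c=h$.

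Let $G$ be the quotient of $H$ by its torsion subgroup, and grade $A=\Z\oplus\Z[\ov S]$ by $G$. Define $m$ as in the proof of Proposition~\ref{prop:sub}. We must show that $\Z\to A$ is $m$-connected. By Proposition~\ref{prop:red}, it is enough to show this for the maps
\[
\Z\to A_{C,\Sigma}=\Z\oplus\Z[S_C]/\Z[J].
\]
Here $C\subset G$ is cyclic, $S_C$ is the set of elements of $\ov S$ with image in $C$, and $J$ is an ideal of $S_C$.

We may assume that $S_C\neq\emptyset$. By the first property, the image of $S_C$ in $C$ is a subsemigroup which misses the identity. So it lies in $\Z_{>0}$ under a suitable isomorphism $C\cong\Z$. Since the kernel of $H\to G$ is torsion, any two elements of $S_C$ have a common power. If $J\neq\emptyset$, the ring $\Z[S_C]/\Z[J]$ is therefore nil, and Lemma~\ref{lem:basic}(1) applies. If $J=\emptyset$, we apply Lemma~\ref{lem:ray} to $S_C$ and the inverse image of $C$ in $H$, using the second property.
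\end{proof}

\begin{prop}\label{prop:all}
Assume \eqref{eqn:W}. Then $K_i(X[M])=0$ for $i<n$, and $\theta_n$ is injective. If $\nu(X,n)=0$ or $M$ is semi-normal, then $\theta_n$ is an isomorphism.
\end{prop}
\begin{proof}
The monoid $\Gamma$ is the filtered union of its finite submonoids $\Gamma'$, and $M$ is the filtered union of their inverse images $M'$. Divisibility is a partial order on $\Gamma'$. We can therefore number the components $S_1,\dots,S_r$ contained in $M'$ so that each $I_j=S_1\cup\dots\cup S_j$ is an ideal of $M'$. Then $\Z[I_j]/\Z[I_{j-1}]\cong\Z[S_j]$, and Lemma~\ref{lem:basic}(2) gives exact sequences
\[
K^X_i(\Z[I_{j-1}])\to K^X_i(\Z[I_j])\to K^X_i(\Z[S_j])\qquad(i\le n).
\]
By Lemmas~\ref{lem:comp1} and~\ref{lem:comp2} and induction on $j$, the middle group vanishes for $i<n$. If $\nu(X,n)=0$ or $M$ is semi-normal, the same induction shows that for $i=n$ it is generated by the images of the groups $K_n(X[T_e])$ with $e\in I_j$. Taking $j=r$ and passing to the colimit over $\Gamma'$, we get the vanishing and surjectivity assertions.

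For injectivity, let $p_e:\Z[M]\to\Z[G_e]$ be the ring map which sends $a\in M$ to $ea$ if $a$ divides $e$, and to $0$ otherwise. On $\Z[T_e]$ it is the inclusion, which is injective on $K^X_n$ by the proof of Lemma~\ref{lem:comp1}. For another idempotent $f$, it is zero on $\Z[T_f]$ unless $f$ divides $e$. Given a non-zero element $x=(x_f)$ of the source of $\theta_n$, choose $e$ minimal for divisibility among the finitely many $f$ with $x_f\ne0$. Then $(p_e)_*\theta_n(x)$ is the image of $x_e$, which is non-zero.
\end{proof}

\begin{remk}
Let $X$ be any quasi-compact quasi-separated scheme of finite valuative dimension $d$. Then $\dim(X)\le d$, and \eqref{eqn:W} holds with $n=-d$ by the theorem of Kelly, Saito and Tamme \cite[Theorem~B]{KSaT}. So Theorem~\ref{thm:C} remains true without the Noetherian hypothesis if $d$ denotes the valuative dimension. The same goes for Theorem~\ref{thm:A}, with condition (1) read as $H^d(X,\sO_X)=0$. The Krull dimension cannot be used in this generality, even for the trivial monoid \cite{Kelly}.
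\end{remk}

\section{The group $K_{-d}(X[M])$}\label{sec:cdh}
In this section we express $K_{-d}(X[M])$ in terms of cdh cohomology and finish the proofs of Theorems~\ref{thm:A} and~\ref{thm:B}. Throughout, $X$ is Noetherian of finite dimension $d$ and $M$ is a commutative monoid.

\subsection{Monoid algebras over valuation rings}

\begin{lem}\label{lem:val}
If $V$ is a henselian valuation ring, then $K_i(V[M])=0$ for $i<0$.
\end{lem}
\begin{proof}
We first show that $(\Spec V[T],-1)$ is a Weibel pair for every valuation ring $V$ and every finite abelian group $T$. By a filtered colimit, we may assume that $V$ has finite rank. If the rank is at most one, then $V[T]$ has valuative dimension at most one, and \cite[Theorem~B]{KSaT} applies. Otherwise, choose a prime $\fp$ which is neither zero nor maximal, and let $k$ be its residue field. We have the Milnor square $V=V_\fp\times_kV/\fp$. For $i\le-1$, it gives an exact sequence
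\[
K_{i+1}(k[T])\to K_i(V[T])\to K_i(V_\fp[T])\oplus K_i((V/\fp)[T]),
\]
and a similar one for $NK$. Since $k[T]$ is Artinian, $(\Spec k[T],0)$ is a Weibel pair. The assertion follows by induction on the rank.

Proposition~\ref{prop:all} and Lemma~\ref{lem:nu} now show that $K_i(V[M])=0$ for $i<-1$ and that $K_{-1}(V[M])\cong\bigoplus_eK_{-1}(V[T_e])$. If $V$ is henselian and $T$ is finite, then $V[T]$ is a finite product of henselian local rings. Hence $K_{-1}(V[T])=0$ by Drinfeld's theorem \cite[Theorem~3.7]{Dr}. Each $T_e$ is a filtered union of finite groups, so the lemma follows.
\end{proof}

\subsection{Comparison with cdh cohomology}
A presheaf on schemes is \emph{finitary} if it takes cofiltered limits with affine transition maps to colimits. The cdh sheafification $L_\cdh$ preserves this property \cite[Lemma~4.57]{Bouis}. The cdh topos of $X$ has homotopy dimension at most $d$ \cite[Theorem~2.4.15]{EHIK}. A map of finitary presheaves of abelian groups becomes an isomorphism of cdh sheaves if it is an isomorphism on henselian valuation rings \cite{GK}. We also use the following result of Elmanto and Morrow \cite[\S8.2]{EM}.

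\begin{prop}[Elmanto--Morrow]\label{prop:EM}
Let $W$ be a finitary Nisnevich sheaf of spectra on schemes with $L_\cdh W=0$. Assume that $W$ satisfies pro-cdh descent on Noetherian schemes. Assume also that $\fib(W(R)\to W(R/I))$ is connective for every nilpotent ideal $I$ of a Noetherian henselian local ring $R$. Then $\pi_iW(X)=0$ for $i<-d$.
\end{prop}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:B}(1)}]
Both sides commute with filtered colimits in $M$, so it suffices to construct a natural isomorphism for finitely generated $M$. Put $F(Y)=K(Y[M])$ and $W=\Sigma^{-1}\fib(F\to L_\cdh F)$. Then $W$ is a finitary Nisnevich sheaf with $L_\cdh W=0$.

The base change along $Y[M]\to Y$ of an abstract blow-up square of Noetherian schemes is again such a square, and this base change commutes with infinitesimal thickenings. So $F$ satisfies pro-cdh descent by \cite[Theorem~A]{KST}, as was already used in \cite{KS}. The sheaf $L_\cdh F$ satisfies cdh descent and is nil-invariant. Hence $W$ satisfies pro-cdh descent. For a nilpotent ideal $I\subset R$, the fiber of $W(R)\to W(R/I)$ is $\Sigma^{-1}K(R[M],I[M])$, which is connective. Proposition~\ref{prop:EM} now gives
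\[
K_{-d}(X[M])\xrightarrow{\cong}\pi_{-d}L_\cdh F(X).
\]
The negative homotopy sheaves of $L_\cdh F$ vanish by Lemma~\ref{lem:val}. So the descent spectral sequence identifies the target with $H^d_\cdh(X,\sK_{0,M})$.
\end{proof}

\subsection{The obstruction for monoids which are not semi-normal}
Let $\wt K_i(Y[M])$ be the cokernel of the naturally split injection $K_i(Y)\to K_i(Y[M])$. Let $\sP_M$ be the cdh sheaf associated to $Y\mapsto\wt K_0(Y[M])$. Comparing Theorem~\ref{thm:B}(1) for $M$ and for the trivial monoid, we get
\begin{equation}\label{eqn:P}
\wt K_{-d}(X[M])\cong H^d_\cdh(X,\sP_M).
\end{equation}

\begin{lem}\label{lem:obs}
Let $M$ be finitely generated, cancellative and torsion-free, but not semi-normal. Then there is an epimorphism of cdh sheaves $\sP_M\to\sO$. It is an isomorphism for $M=\la t^2,t^3\ra$.
\end{lem}
\begin{proof}
Let $M^+=\{g\in\gp(M)\mid g^k\in M\text{ for all }k\gg0\}$ be the semi-normalization of $M$. It is finitely generated and semi-normal, and $\Z[M^+]$ is a finite $\Z[M]$-module (see \cite[Chapter~2]{BG}). The formula $g=g^{k+1}(g^{-1})^k$ shows that $M$ and $M^+$ have the same group of units $U$. Since $M^+$ is generated by $U$ and its irreducible elements, some irreducible element $a\in M^+$ is not in $M$. Irreducibility implies that $I=M^+\setminus(U\cup aU)$ is an ideal of $M^+$. Put $M'=U\cup I$, so that $M\subset M'\subset M^+$.

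We first show that $K_0(R[M])\to K_0(R[M'])$ is surjective for every commutative ring $R$. This is the standard argument for subintegral extensions (compare \cite[\S14]{Swan}). Let $M\subset N\subsetneq M'$ be a submonoid, choose $g\in M'\setminus N$, and let $b$ be the largest power of $g$ outside $N$. Then $b^2,b^3\in N$. By finiteness, $M'$ is reached from $M$ by adjoining finitely many such elements in turn. At each step, put $A=R[N]$ and $B=A[b]$. The ideal $\mathfrak c=b^2B$ lies in $A$, and both $A/\mathfrak c$ and $B/\mathfrak c$ are nilpotent extensions of $B/bB$. Hence $K_0(A/\mathfrak c)\cong K_0(B/\mathfrak c)$. The Mayer--Vietoris sequence shows that $K_0(A)\to K_0(B)$ is onto. So $\sP_M\to\sP_{M'}$ is an epimorphism.

We next compute $\sP_{M'}$. We have $R[M']/R[I]=R[U]$ and $R[M^+]/R[I]=R[U][\epsilon]$, where $\epsilon$ is the class of $a$ and $\epsilon^2=0$. This Milnor square gives a natural exact sequence
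\begin{multline*}
K_1(R[M^+])\oplus K_1(R[U])\to K_1(R[U][\epsilon])\\
\xrightarrow{\ \partial\ }K_0(R[M'])\to K_0(R[M^+])\oplus K_0(R[U]).
\end{multline*}
We claim that the natural map $R[U]\to\wt K_0(R[M'])$, $u\mapsto\partial(1+u\epsilon)$, is an isomorphism when $R$ is a valuation ring. In this case $(\Spec R,0)$ is a Weibel pair by \cite[Theorem~3.3]{KM}. So $K_0(R[M^+])=K_0(R[U])=\Z$ by Proposition~\ref{prop:sub}, and the image of $\partial$ is the group of classes of rank zero. Since $SK_1$ is nil-invariant, we have
\[
K_1(R[U][\epsilon])=K_1(R[U])\oplus(1+\epsilon R[U]),
\]
and the projection to the second summand factors through the determinant. As $R$ is a domain, all units of $R[M^+]$ lie in $R[U]$. The image of the first arrow in the exact sequence is therefore exactly $K_1(R[U])$. This proves the claim.

We conclude that $\sP_{M'}\cong\bigoplus_U\sO$, which surjects onto $\sO$. For $M=\la t^2,t^3\ra$, we have $U=\{1\}$ and $M'=M$.
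\end{proof}

\begin{proof}[{\bf Proof of Theorems~\ref{thm:A} and~\ref{thm:B}(2)}]
For a finite abelian group $T$, the scheme $X[T]$ is Noetherian of dimension $d$. So \eqref{eqn:W} holds with $n=-d$. By \eqref{eqn:P} and Lemma~\ref{lem:obs}, we have
\[
\nu(X,-d)\cong\wt K_{-d}(X[\la t^2,t^3\ra])\cong H^d_\cdh(X,\sO).
\]
This group vanishes when $H^d(X,\sO_X)=0$, by Lemma~\ref{lem:nu}. Theorem~\ref{thm:A} now follows from Proposition~\ref{prop:all}, and it contains the `if' part of Theorem~\ref{thm:B}(2).

For the converse, suppose that $M$ is as in Lemma~\ref{lem:obs}. The functor $H^d_\cdh(X,-)$ is right exact. So $\wt K_{-d}(X[M])$ surjects onto $H^d_\cdh(X,\sO)$, and it can vanish only if the latter group does.
\end{proof}

\section{Graded rings and torus actions}\label{sec:gr}
In this last section we prove Theorem~\ref{thm:D}. We use the results of \S\ref{sec:red} for the admissible pair $(\Spec\Z,-d)$. For this pair, the map from a ring $A$ to the zero ring is $(-d)$-connected if and only if $K_i(A)=0$ for $i<-d$.

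\subsection{$\Z$-graded rings}
A $\Z$-grading improves Weibel's bound by one in the following situation.

\begin{lem}\label{lem:Z}
Let $B$ be a commutative Noetherian $\Z$-graded ring with $\dim(B_0)\le d$ and $\dim(B)\le d+1$. Then $K_i(B)=0$ for $i<-d$.
\end{lem}
\begin{proof}
Let $\sB$ be the additive hull of $B\la\Z\ra$ and $\Phi$ its translation automorphism. As in the proof of Proposition~\ref{prop:red}, the twisted Laurent category $\sB_\Phi[t,t^{-1}]$ is equivalent to the category of finitely generated free $B$-modules. The twisted Bass--Heller--Swan theorem of L\"uck and Steimle \cite[Theorem~0.1]{LS} gives a decomposition
\[
K_i(B)\cong\pi_i(\mathbf T)\oplus N^+_i(B)\oplus N^-_i(B),
\]
natural in the graded ring $B$. Here $\mathbf T$ is the mapping torus of the self-map of $K(\sB)$ induced by $\Phi^{-1}$. The group $N^+_i(B)$ is the kernel of the map $K_i(\sB_\Phi[t])\to K_i(\sB)$ given by $t\mapsto0$, and $N^-_i(B)$ is defined in the same way with $t^{-1}$.

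Let $i<-d$. The rings $B_{\{0\},\Sigma}$ are quotients of $B_0$, so their $K$-groups vanish below $-d$. By Lemma~\ref{lem:orbit}, the same is true of $\sB$. Hence $\pi_i(\mathbf T)=0$.

For the Nil terms, we use the homotopy trick of Swan and Weibel. Grade $B[s]$ by putting $s$ in degree zero. Since $i\le-\dim(B)$, we have $NK_i(B)=0$ by \cite[Theorem~B]{KST}. The evaluations at $s=0$ and $s=1$ therefore agree on $K_i(B[s])$, and hence on its natural summand $N^+_i(B[s])$. The functor $\sum f_kt^k\mapsto\sum s^kf_kt^k$ induces a map $N^+_i(B)\to N^+_i(B[s])$. Its composite with evaluation at $s=1$ is the identity, and its composite with evaluation at $s=0$ is zero. So $N^+_i(B)=0$. The same argument gives $N^-_i(B)=0$.
\end{proof}

\subsection{The general case}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:D}}]
By Proposition~\ref{prop:red} applied to $A\to0$, it suffices to show that $K_i(A_{C,\Sigma})=0$ for $i<-d$. The ring $A_{C,\Sigma}$ is the quotient of $A_C$ by a homogeneous ideal. If $C$ is trivial, it is Noetherian of dimension at most $d$, and \cite[Theorem~B]{KST} applies. If $C\cong\Z$, it satisfies the hypotheses of Lemma~\ref{lem:Z}.
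\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:E}}]
The coordinate ring $A$ of $Y$ is graded by the character group $G\cong\Z^r$ of the torus. Each $A_C$ is the ring of invariants of a diagonalizable group, so it is a finitely generated domain over the ground field. Let $F$ be the field of quotients of homogeneous elements of equal degree. It is the field of invariant rational functions, and so has transcendence degree $c$. We have $A_0\subset F$. For $C\cong\Z$, we have $A_C\subset F[u^{\pm1}]$ for a suitable quotient $u$ of homogeneous elements. Hence $\dim(A_C)\le c+{\rm rk}(C)$ for every cyclic $C$, and Theorem~\ref{thm:D} applies with $d=c$.
\end{proof}

\end{document}
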